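\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pos}{\mathcal{P}os}
\newcommand{\fS}[1]{\mathsf{#1}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\LCCP}{\mathsf{LCCP}}
\newcommand{\CVP}{\mathsf{CVP}}
\newcommand{\IF}{\Leftarrow}
\newcommand{\ps}{\rightsquigarrow}
\newcommand{\eqs}{\mathrel{\vdash\!\!\dashv}}
\newcommand{\jn}{\mathrel{\widetilde{\downarrow}}}
\newcommand{\rmod}{\to_{\cR/E}}
\newcommand{\Rrm}{R^{\mathit{rm}}}
\newcommand{\Hrm}{H^{\mathit{rm}}}
\newcommand{\Eor}{E^{\leftrightarrow}}

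\title{A Short Proof of Confluence of Conditional Rewriting Modulo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lucas proved that a conditional rewrite system which terminates modulo a set
$E$ of conditional equations is Church-Rosser modulo $E$, hence $E$-confluent,
if its logic-based conditional critical pairs and its conditional variable
pairs are joinable. His proof uses the Church-Rosser theorem of Jouannaud and
Kirchner, and a further multiset induction for the \emph{$E$-down peaks},
which these pairs do not represent. We give a self-contained proof which needs
neither. It rests on two observations: (i) under local coherence, it is enough
that \emph{one} step out of each equivalence class be joinable with the other
steps from the same term; and (ii) a step which is as close to the root as its
class permits is never the lower step of an $E$-down peak. The same argument
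proves Lucas' criterion based on ordinary conditional critical pairs, and
allows the two criteria to be mixed rule by rule.
\end{abstract}

\maketitle

\section{Introduction}

Let $+$ be associative and commutative, and consider the rule
$x+(-x)\to\fS{0}$. It applies to $\fS{b}+(\fS{a}+(-\fS{a}))$. It does not
apply to any subterm of the equivalent term $(\fS{a}+\fS{b})+(-\fS{a})$, even
if we match modulo the two axioms. Thus, the steps which are available depend
on the term chosen to represent an equivalence class.

In general, given rules $\cR$ and equations $E$, one wants to know that the
result of a computation depends, up to $E$, neither on the representative nor
on the steps taken. This is the purpose of the \emph{Church-Rosser property
modulo $E$}. It implies \emph{$E$-confluence}, i.e., confluence of the relation
which $\cR$ induces on equivalence classes.

\subsection{Conditional pairs in the analysis of rewriting modulo}

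Lucas \cite{Luc26}, extending \cite{Luc24}, studies these properties for
\emph{Equational Generalized Term Rewriting Systems} (EGTRSs). Here both rules
and equations may have conditions, the predicates in the conditions may be
defined by Horn clauses, and arguments of function symbols may be frozen. His
main theorem \cite[Theorem 10.4]{Luc26} says that an $E$-terminating EGTRS is
Church-Rosser modulo $E$ if four families of conditional pairs are joinable.
Joinability refers to Peterson and Stickel's reduction $\ps$, which matches
left-hand sides modulo $E$.

The proof in \cite{Luc26} goes through Jouannaud and Kirchner's theorem
\cite[Theorem 5]{JK86}. To apply it, one must join \emph{every} local peak
made of a $\ps$-step and an ordinary rewriting step. If the ordinary step is
strictly below the $\ps$-step, the peak is called an \emph{$E$-down peak}, and
it need not be an instance of any pair in the four families. These peaks are
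the main difficulty. They are handled by a multiset induction, in addition to
the one which proves Jouannaud and Kirchner's theorem.

\subsection{Plan and contributions of the paper}

We prove the theorem, under the same hypotheses, without examining any
$E$-down peak. After the preliminaries in Section~\ref{SecPrelim},
Section~\ref{SecAbstract} shows, by one well-founded induction on equivalence
classes, that local confluence is needed for only one step per class. We call
such a step a \emph{pivot}. Section~\ref{SecEGTRS} recalls EGTRSs.
Section~\ref{SecPairs} recalls the conditional pairs and carries out the usual
comparison of two positions. Section~\ref{SecMain} completes the proof: a step
at a position of least length is a pivot. No confluence theorem, not even
Newman's Lemma, is used, and neither multisets nor orderings on conversions
appear.

Section~\ref{SecMixed} applies the argument to systems where only some rules
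are matched modulo $E$. This covers the other $E$-confluence criterion of
\cite{Luc26}. Earlier proofs are compared with ours in
Section~\ref{SecRelated}, and Section~\ref{SecConclusion} closes the paper.

\section{Preliminaries}\label{SecPrelim}

We use the standard terminology of term rewriting \cite{BN98}.

\subsection*{Abstract reduction}
Let $\eqs$ be a symmetric relation on a set $A$, let $\sim$ be its reflexive
and transitive closure, and let $[s]$ be the $\sim$-class of $s$. Let $\ps$ be
another relation on $A$. If $s\ps u$, then $s$ is \emph{reducible} and $u$ is
a (one-step) \emph{reduct} of $s$. An irreducible $u$ with $s\ps^*u$ is a
\emph{normal form} of $s$. We call $u$ and $t$ \emph{joinable}, written
$u\jn t$, if $u\ps^*u'$ and $t\ps^*t'$ for some $u'\sim t'$. We say that $\ps$
\emph{terminates modulo $\sim$} if ${\sim}\circ{\ps}\circ{\sim}$ has no
infinite chain. It is \emph{Church-Rosser modulo $\sim$} if any two elements
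related by the equivalence generated by ${\ps}\cup{\sim}$ are joinable.

\subsection*{Terms, positions, replacement maps}
The root position is $\Lambda$, the length of a position $p$ is $|p|$, and
$\leq$ is the prefix order. We write $p\parallel q$ if $p$ and $q$ are
incomparable. A \emph{replacement map} $\mu$ assigns a set $\mu(f)$ of
argument indices to each function symbol $f$. A position of $s$ is
\emph{active} if the path to it leaves each symbol $f$ through an argument in
$\mu(f)$. The active positions of $s$ form the set $\Pos^\mu(s)$, and those
which carry a function symbol form $\Pos^\mu_\cF(s)$. We use two immediate
facts without comment. Whether $p$ is active depends only on the symbols
strictly above $p$. Also, $p.q$ is active in $s$ iff $p$ is active in $s$ and
$q$ is active in $s|_p$.

\subsection*{Horn clauses}
A definite Horn clause is written $B\IF c$, with $B$ an atom and $c$ a finite
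sequence of atoms. Given a set of such clauses, an atom \emph{holds} if it has
a finite derivation from instances of the clauses. This is equivalent to being
a logical consequence of them (see \cite{vEK76}, reading the variables of the
atom as new constants). A sequence holds if all its atoms do.

\section{An abstract approach to the Church-Rosser property modulo}
\label{SecAbstract}

\begin{defi}[Pivot]
A step $s\ps t$ is a \emph{pivot} if $u\jn t$ for every reduct $u$ of $s$.
\end{defi}

\noindent
Local confluence modulo $\sim$ says that every step is a pivot. One pivot per
class is enough.

\begin{lem}\label{LemPivot}
Let $\ps$ terminate modulo $\sim$. Assume that
\begin{itemize}
\item[(C)] if $s\eqs t$, then $u\jn t$ for every reduct $u$ of $s$
(local coherence); and
\item[(P)] every class with a reducible element contains the source of a pivot.
\end{itemize}
Then $\ps$ is Church-Rosser modulo $\sim$.
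\end{lem}

\begin{proof}
Let $\NF(s)$ be the set of classes of the normal forms of $s$. It is nonempty
by termination, and $s\ps^*u$ implies $\NF(u)\subseteq\NF(s)$. Let $>$ be the
least transitive relation on classes with $[s]>[u]$ whenever $s\ps u$. It is
well-founded. We prove, by induction on $>$, that for every class $K$,
\begin{equation}\label{EqClaim}
\text{the sets $\NF(s)$, for $s\in K$, are all equal to the same singleton.}
\end{equation}
If no element of $K$ is reducible, they all equal $\{K\}$. So assume that $K$
has a reducible element. We first observe:
\begin{equation}\label{EqKey}
\text{if $s\in K$ is reducible and $u\jn t$ for every reduct $u$ of $s$,
then $\NF(s)\subseteq\NF(t)$.}
\end{equation}
Indeed, let $s\ps u\ps^*u'\sim t'$ with $t\ps^*t'$. The induction hypothesis
applies to $[u]$ and to $[u']$, so
$\NF(u)=\NF(u')=\NF(t')\subseteq\NF(t)$. Since $\NF(s)$ is the union of these
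sets $\NF(u)$, we obtain (\ref{EqKey}).

Let $s\in K$ be reducible and $s\eqs t$. By (C) and (\ref{EqKey}),
$\NF(s)\subseteq\NF(t)$. So $\NF(t)$ contains a class smaller than $K=[t]$,
and therefore $t$ is reducible too. Exchanging $s$ and $t$ gives
$\NF(s)=\NF(t)$. As $K$ is connected by $\eqs$, it follows that $\NF$ is
constant on $K$. Now take a pivot $s_0\ps t_0$ with $s_0\in K$. By
(\ref{EqKey}), $\NF(s_0)$ is contained in $\NF(t_0)$, which is a singleton by
the induction hypothesis. This proves (\ref{EqClaim}).

By (\ref{EqClaim}), neither $\sim$ nor $\ps$ changes $\NF$. Hence elements
related by the equivalence they generate have equivalent normal forms.
\end{proof}

\section{Equational Generalized Term Rewriting Systems}\label{SecEGTRS}

The definitions in this section are those of \cite[Section 5]{Luc26}, in a
lighter notation.

\begin{defi}[EGTRS]
An \emph{EGTRS} $\cR=(\cF,\Pi,\mu,E,H,R)$ consists of function symbols $\cF$,
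predicate symbols $\Pi$ including $=$, $\to$ and $\to^*$, a replacement map
$\mu$, and three sets of definite Horn clauses:
\begin{enumerate}
\item a set $E$ of equations $s=t\IF c$;
\item a set $H$ of clauses whose head predicate is none of $=$, $\to$,
$\to^*$; and
\item a set $R$ of rules $\ell\to r\IF c$, with $\ell$ not a variable.
\end{enumerate}
\end{defi}

\noindent
As in \cite{Luc26}, equality is assumed not to depend on $R$: the conditions
in $E$ do not refer to $\to$ or $\to^*$, directly or through $H$. Let $\Eor$
contain the \emph{oriented equations} $s\to t\IF c$ and $t\to s\IF c$ for each
$s=t\IF c$ in $E$. Their left-hand sides may be variables.

\subsection{The first-order theory of an EGTRS}

Add predicates $\ps$ and $\rmod$, together with their starred versions.
Rewriting conditions are evaluated modulo $E$. Accordingly, $\Rrm$ and $\Hrm$
result from $R$ and $H$ by writing $\rmod$ and $\rmod^*$ for $\to$ and $\to^*$
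in all conditions. The \emph{CR-theory} of $\cR$ consists of $\Hrm$ and the
following clauses:
\begin{itemize}
\item[(Eq)] the equations in $E$, and reflexivity, symmetry and transitivity
of $=$;
\item[(Rl)] each rule $\ell\to r\IF c$ in $\Rrm$, and with it the clause
$x\ps r\IF x=\ell,\,c$, for $x$ fresh;
\item[(Pr)] $f(x_1,\ldots,x_i,\ldots,x_k)\bowtie
f(x_1,\ldots,y_i,\ldots,x_k)\IF x_i\bowtie y_i$, for $i\in\mu(f)$ and
$\bowtie$ one of $=$, $\to$, $\ps$;
\item[(RM)] $x\rmod y\IF x=x',\,x'\to y',\,y'=y$;
\item[(St)] $x\bowtie^*x$ and $x\bowtie^*z\IF x\bowtie y,\,y\bowtie^*z$, for
$\bowtie$ one of $\to$, $\ps$, $\rmod$.
\end{itemize}
From now on, ``holds'' refers to this theory. We write $s\sim t$ if the atom
$s=t$ holds, and keep $=$ for syntactic identity outside conditions. We write
$s\to t$, $s\ps t$ and $s\rmod t$ if these atoms hold. In \cite{Luc26}, the
relations $\sim$, $\to$ and $\ps$ are denoted $=_E$,
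$\to_{\cR^{\mathit{rm}}}$ and $\to_{\cR^{\mathit{rm}},E}$.

\begin{defi}[Termination and confluence modulo]
$\cR$ is \emph{$E$-terminating} if $\rmod$ terminates. It is
\emph{$E$-confluent} if $s\rmod^*t_1$ and $s\rmod^*t_2$ imply
$t_1\rmod^*u_1$ and $t_2\rmod^*u_2$ for some $u_1\sim u_2$. Two terms are
\emph{convertible} if they are related by the equivalence generated by
${\to}\cup{\sim}$.
\end{defi}

\subsection{Computation with EGTRSs}

Let $\alpha:\ell\to r\IF c$ be in $\Rrm$ or in $\Eor$, and $p\in\Pos^\mu(s)$.
We write $s\to^p_\alpha t$ if, for some substitution $\sigma$,
\[
s|_p=\sigma(\ell),\qquad \sigma(c)\text{ holds},\qquad t=s[\sigma(r)]_p.
\]
This is a \emph{rule step} for $\alpha\in\Rrm$, and an \emph{equation step},
also written $s\eqs t$, for $\alpha\in\Eor$. Note that $\eqs$ is symmetric.
For $\alpha\in\Rrm$, we define $s\ps^p_\alpha t$ in the same way, but only
require $s|_p\sim\sigma(\ell)$.

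\begin{prop}\label{PropSteps}
The relations $\to$ and $\ps$ are the unions of the relations $\to^p_\alpha$
and $\ps^p_\alpha$, respectively, over all $p$ and all $\alpha\in\Rrm$.
Moreover, ${\rmod}={\sim}\circ{\to}\circ{\sim}$ and ${\sim}={\eqs^*}$.
\end{prop}

\begin{proof}
The derivations of $s\to t$ and of $s\ps t$ are exactly those which end with
an instance of (Rl) followed by instances of (Pr), and the latter spell out an
active position. The only clause with head $\rmod$ is (RM). By (Eq) and (Pr),
${\eqs^*}\subseteq{\sim}$. Conversely, $\eqs^*$ is an equivalence, is closed
under (Pr), and contains every instance of an equation whose condition holds.
So it contains every derivable equality.
\end{proof}

\noindent
Replacing $s|_q$ by the instance of the left-hand side to which it is
equivalent turns a $\ps$-step into a rule step \emph{at the same position}:
\begin{equation}\label{EqPlain}
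\text{if $s\ps^q_\alpha u$, then $s'\to^q_\alpha u$ for some $s'\sim s$.}
\end{equation}
In particular,
\begin{equation}\label{EqIncl}
{\to}\ \subseteq\ {\ps}\ \subseteq\ {\sim}\circ{\to}\ \subseteq\ {\rmod}.
\end{equation}

\section{Conditional pairs for local peaks}\label{SecPairs}

An \emph{instance} of a conditional pair $\langle s,t\rangle\IF c$ is a pair
$\langle\sigma(s),\sigma(t)\rangle$ such that $\sigma(c)$ holds. The
conditional pair is \emph{joinable} if $\sigma(s)\jn\sigma(t)$ for all its
instances.

\begin{defi}[Conditional pairs of an EGTRS, {\cite[Sections 9 and 10]{Luc26}}]
Let $\alpha:\ell\to r\IF c$ be in $\Rrm$ or in $\Eor$.
\begin{enumerate}
\item Let $p\in\Pos^\mu_\cF(\ell)$, and let $\alpha':\ell'\to r'\IF c'$ be a
rule of $\Rrm$, renamed apart from $\alpha$ (possibly a copy of $\alpha$).
They define the \emph{Logic-based Conditional Critical Pair} (LCCP)
\begin{equation}\label{EqLCCP}
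\langle\ell[r']_p,\,r\rangle\IF \ell|_p=\ell',\,c,\,c'.
\end{equation}
\item Let $p\in\Pos^\mu(\ell)$ carry a variable $x$, and let $x'$ be fresh.
They define the \emph{Conditional Variable Pair} (CVP)
\begin{equation}\label{EqCVP}
\langle\ell[x']_p,\,r\rangle\IF x\ps x',\,c.
\end{equation}
\end{enumerate}
The sets $\LCCP(\cR)$ and $\CVP^{\ps}(\cR)$ collect these pairs for
$\alpha\in\Rrm$. The sets $\LCCP(E,\cR)$ and $\CVP^{\ps}(E)$ collect them for
$\alpha\in\Eor$, leaving out the LCCPs with $p=\Lambda$. We let
\[
\cP=\LCCP(\cR)\cup\CVP^{\ps}(\cR)\cup\LCCP(E,\cR)\cup\CVP^{\ps}(E).
\]
\end{defi}

\noindent
In \cite{Luc26}, pairs without instances, pairs with identical components, and
one of any two mirror-image pairs are discarded. This does not affect whether
all pairs are joinable.

The next lemma is the classical case analysis. It makes no claim about
$E$-down peaks.

\begin{lem}\label{LemLocal}
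Assume that all pairs in $\cP$ are joinable. Let $s\ps^q_{\alpha'}u$, and let
$s\to^p_\alpha t$ be either an equation step, or a rule step with $q\not<p$.
Then $u\jn t$.
\end{lem}

\begin{proof}
Rename $\alpha:\ell\to r\IF c$ and $\alpha':\ell'\to r'\IF c'$ apart, so that
both steps use one substitution $\sigma$. Thus $\sigma(c)$ and $\sigma(c')$
hold.

\emph{Case 1: $p\parallel q$.} Let $v=t[\sigma(r')]_q=u[\sigma(r)]_p$. Then
$t\ps v$ and $u\to^p_\alpha v$. The latter gives $u\ps v$ or $u\sim v$.

\emph{Case 2: $q\leq p$, and $s\to^p_\alpha t$ is an equation step.} This step
takes place inside $s|_q$. Hence $t|_q\sim s|_q\sim\sigma(\ell')$, and
$t\ps t[\sigma(r')]_q=u$.

\emph{Case 3: otherwise.} Then $p\leq q$, and $p<q$ for an equation step. Both
steps take place inside $s|_p$. By (Pr), a join of $u|_p$ and $t|_p$ yields a
join of $u$ and $t$, so we may assume $p=\Lambda$. Then $s=\sigma(\ell)$ and
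$t=\sigma(r)$. We show that $\langle u,t\rangle$ is an instance of a pair in
$\cP$.
\begin{itemize}
\item If $q\in\Pos^\mu_\cF(\ell)$, then $\sigma(\ell|_q)\sim\sigma(\ell')$ and
$u=\sigma(\ell[r']_q)$. We have an instance of the LCCP of $\alpha$ and
$\alpha'$ at $q$. It belongs to $\cP$, since $q\neq\Lambda$ for an equation
step.
\item If not, then $q\geq o$ for an active position $o$ of a variable $x$ in
$\ell$. Put $\sigma(x')=u|_o$ for a fresh $x'$. Then $\sigma(x)\ps\sigma(x')$
and $u=\sigma(\ell[x']_o)$. We have an instance of the CVP of $\alpha$ at $o$.
\qedhere
\end{itemize}
\end{proof}

\section{\texorpdfstring{$E$-confluence as the Church-Rosser property modulo
$E$}{E-confluence as the Church-Rosser property modulo E}}\label{SecMain}

\begin{thm}[{Lucas \cite[Theorem 10.4]{Luc26}}]\label{ThmMain}
Let $\cR$ be an $E$-terminating EGTRS such that all pairs in
\[
\LCCP(\cR)\cup\CVP^{\ps}(\cR)\cup\LCCP(E,\cR)\cup\CVP^{\ps}(E)
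\]
are joinable. Then $t\jn t'$ for all convertible terms $t$ and $t'$, i.e.,
$\to$ is $\ps$-Church-Rosser modulo $E$. In particular, $\cR$ is
$E$-confluent.
\end{thm}

\begin{proof}
We apply Lemma~\ref{LemPivot}. By Proposition~\ref{PropSteps} and
(\ref{EqIncl}), ${\sim}={\eqs^*}$ and $\ps$ terminates modulo $\sim$.
Condition (C) is Lemma~\ref{LemLocal} for equation steps.

For (P), let $K$ be a class with a $\ps$-reducible element. By
(\ref{EqPlain}), some rule step starts in $K$. Among all rule steps
$s\to^p_\alpha t$ with $s\in K$, \emph{choose one with $|p|$ least}. If
$s\ps^q_{\alpha'}u$, then by (\ref{EqPlain}) some rule step at $q$ starts in
$K$. Hence $|q|\geq|p|$, so $q\not<p$, and $u\jn t$ by Lemma~\ref{LemLocal}.
Thus $s\ps t$ is a pivot.

So $\ps$ is Church-Rosser modulo $\sim$. As ${\to}\subseteq{\ps}$, convertible
terms are joinable. Finally, two terms reached from a common term by $\rmod^*$
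are convertible, and ${\ps}\subseteq{\rmod}$. So $\cR$ is $E$-confluent.
\end{proof}

\begin{exa}
Take \cite[Example 4.2]{Luc26}, where no argument is frozen, and add the rule
$\fS{f}(\fS{d})\to\fS{d}$:
\[
E=\{\fS{b}=\fS{f}(\fS{a}),\ \fS{a}=\fS{c}\},\qquad
R=\{\fS{c}\to\fS{d},\ \fS{b}\to\fS{d},\ \fS{f}(\fS{d})\to\fS{d}\}.
\]
Give weight $2$ to $\fS{b}$, weight $1$ to $\fS{a}$, $\fS{c}$ and $\fS{f}$,
and weight $0$ to $\fS{d}$ and to variables. The equations preserve the total
weight of a term and the rules decrease it, so the system is $E$-terminating.
The only nontrivial pair in $\cP$ with an instance is
$\langle\fS{f}(\fS{d}),\fS{b}\rangle\IF\fS{a}=\fS{c}$, and both of its
components reduce to $\fS{d}$. So Theorem~\ref{ThmMain} applies.

The class $\{\fS{b},\fS{f}(\fS{a}),\fS{f}(\fS{c})\}$ has an $E$-down peak,
formed by $\fS{f}(\fS{c})\ps\fS{d}$ at the root and
$\fS{f}(\fS{c})\to\fS{f}(\fS{d})$ at position $1$. The proof does not look at
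it. Local coherence shows that $\fS{f}(\fS{c})$ has the same normal forms as
$\fS{b}$, up to $\sim$, and the pivot $\fS{b}\to\fS{d}$ shows that $\fS{b}$
has only one.
\end{exa}

\section{Application to rewriting with mixed matching}\label{SecMixed}

Lucas has a second criterion \cite[Theorem 8.4(1)]{Luc26}, in which all rules
are matched syntactically. He proposes as future work to combine the two kinds
of matching, as \cite[Theorem 16]{JK86} does for unconditional systems. Our
argument gives such a combination.

Fix $L\subseteq\Rrm$. Let $\ps_L$ consist of the steps $\to^p_\alpha$ with
$\alpha\in L$ and the steps $\ps^p_\alpha$ with $\alpha\in\Rrm-L$. Let $\jn_L$
be the corresponding joinability relation. With the notation of
(\ref{EqLCCP}), but also allowing $\alpha'\in\Eor$, suppose that $\ell|_p$ and
$\ell'$ have a most general syntactic unifier $\theta$. Then the
\emph{Conditional Critical Pair} (CCP) of $\alpha$ and $\alpha'$ at $p$ is
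$\langle\theta(\ell[r']_p),\theta(r)\rangle\IF\theta(c),\theta(c')$. The set
$\cP_L$ is obtained from $\cP$ as follows:
\begin{enumerate}
\item replace each LCCP with $\alpha'\in L$ by the corresponding CCP, or drop
it if there is none;
\item replace $x\ps x'$ by $x\ps_L x'$ in each CVP;
\item for each $\alpha\in L$, add its CCPs with all $\alpha'\in\Eor$, and its
pairs (\ref{EqCVP}) with $x\eqs x'$ in place of $x\ps x'$.
\end{enumerate}
The new conditions are interpreted by the relations $\ps_L$ and $\eqs$.

\begin{thm}\label{ThmMixed}
Let $\cR$ be an $E$-terminating EGTRS and $L\subseteq\Rrm$. All pairs in
$\cP_L$ are $\jn_L$-joinable iff $t\jn_L t'$ for all convertible terms $t$ and
$t'$. In that case, $\cR$ is $E$-confluent.
\end{thm}

\begin{proof}
The two components of an instance of a pair in $\cP_L$ are convertible, which
gives the \emph{if} part. For the converse, we check Lemma~\ref{LemLocal} for
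$\ps_L$, $\jn_L$ and $\cP_L$.

Case 1 is unchanged, since ${\to}\subseteq{\ps_L}$. In Case 3, the variable
subcase yields an instance of a pair from item (2). The other subcase changes
only if $\alpha'\in L$. Then $\sigma(\ell|_q)=\sigma(\ell')$, so $\sigma$
factors through the most general unifier, and $\langle u,t\rangle$ is an
instance of a CCP from item (1).

Case 2 also changes only if $\alpha'\in L$. As in Case 3, we may then assume
$q=\Lambda$, so that $s=\sigma(\ell')$ and $u=\sigma(r')$. If
$p\in\Pos^\mu_\cF(\ell')$, then $\sigma$ unifies $\ell'|_p$ and $\ell$, and
$\langle t,u\rangle$ is an instance of a CCP from item (3). Otherwise,
$p\geq o$ for an active position $o$ of a variable $x$ in $\ell'$, and
$\sigma(x)\eqs t|_o$. Putting $\sigma(x')=t|_o$ shows that
$\langle t,u\rangle$ is an instance of a variable pair from item (3).

Finally, (\ref{EqPlain}) and (\ref{EqIncl}) hold for $\ps_L$. So the proof of
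Theorem~\ref{ThmMain} applies as it stands.
\end{proof}

\noindent
For $L=\emptyset$ we have $\cP_L=\cP$. For $L=\Rrm$, the relation $\ps_L$ is
$\to$, and items (1)--(3) give the six families of pairs in
\cite[Theorem 8.4(1)]{Luc26}, which is therefore a special case. The rules in
$L$ need not be left-linear, because item (3) includes variable pairs.

\section{Related work}\label{SecRelated}

\subsection{Newman (1942). Bergman (1978). Huet (1980)}

Lemma~\ref{LemPivot} descends from Newman's Lemma \cite{New42}. Proving such
results by showing inductively that normal forms are unique is a classical
method, see Bergman \cite{Ber78} and Barendregt \cite[Section 3.1]{Bar84}. If
all steps are required to be pivots, the hypotheses of Lemma~\ref{LemPivot}
become those of Huet's lemma on confluence modulo \cite[Lemma 2.8]{Hue80}. The
division into disjoint, critical and variable cases in Lemma~\ref{LemLocal}
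goes back to Knuth and Bendix \cite{KB70} and to Huet.

\subsection{Peterson and Stickel (1981). Jouannaud and Kirchner (1986)}

The relation $\ps$ originates in \cite{PS81}. Jouannaud and Kirchner
\cite{JK86} proved the unconditional forerunner of Theorems~\ref{ThmMain}
and~\ref{ThmMixed}. We take from them the use of local coherence to move along
a chain of equation steps, the remark that termination modulo then makes every
term in the chain reducible, and the relation $\ps_L$. Their abstract theorem
has a hypothesis on all peaks between a $\ps$-step and a rule step. Condition
(P) replaces it.

\subsection{Kapur, Musser, and Narendran (1988)}

An extremal choice of position also underlies prime critical pairs
\cite{KMN88}. There, one picks an innermost redex of a given term in order to
test fewer pairs. We pick an outermost redex of a whole equivalence class, in
order to avoid peaks which the pairs do not represent.

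\subsection{Aoto and Toyama (2012). Later abstract criteria}

Bachmair and Dershowitz \cite{BD89} treat rewriting modulo by means of
orderings on proofs. Aoto and Toyama \cite[Section 2]{AT12} give a short proof
of Jouannaud and Kirchner's abstract theorem. It combines an induction on the
multiset of labels of a conversion, the labels being multisets themselves,
with an induction along chains of equation steps. Peak decreasingness modulo
\cite{HMSW19} and peak-and-cliff decreasingness \cite{NHM25} also have short
proofs by multiset induction on conversions. The criteria in
\cite{AT12,HMSW19,NHM25} apply in situations where Lemma~\ref{LemPivot} does
not. However, they put a condition on every local peak, so that a proof of
Theorem~\ref{ThmMain} based on them must still deal with $E$-down peaks.
Jouannaud and Li \cite{JL12} obtain a general Church-Rosser theorem by
building positions into the abstract framework. In our proof, the abstract
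lemma does not mention positions.

\subsection{Lucas (2024, 2026)}

EGTRSs, their CR-theory, the pairs in $\cP$, and Theorem~\ref{ThmMain} are due
to Lucas \cite{Luc24,Luc26}. The facts in Proposition~\ref{PropSteps}, in
(\ref{EqPlain}) and in Lemma~\ref{LemLocal} can be found in
\cite[Sections 5, 6 and 9]{Luc26}, and we have proved them again to keep the
argument self-contained. Our contribution is the reduction to one pivot per
class together with the choice of that pivot. We know of no earlier proof
which proceeds in this way. The two steps replace the appeal to
\cite[Theorem 5]{JK86} and the multiset induction in the proof of
\cite[Theorem 10.4]{Luc26}.

\section{Conclusion and future work}\label{SecConclusion}

Once smaller classes are known to have unique normal forms, local coherence
gives all members of a class the same normal forms. Uniqueness can then be
checked at any member, and at a member with a redex of least depth the
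conditional pairs suffice to check it. This proves Lucas' theorem for
arbitrary $E$-terminating EGTRSs.

\medskip\noindent\textbf{Future work.}
Lemma~\ref{LemPivot} does not depend on the structure of terms. It would be
interesting to know whether pivots can be chosen as easily for normal
rewriting \cite{JL12} and for higher-order rewriting modulo equations.

\begin{thebibliography}{HMSW19}

\bibitem[AT12]{AT12}
T.~Aoto and Y.~Toyama.
A reduction-preserving completion for proving confluence of non-terminating
term rewriting systems.
\emph{Logical Methods in Computer Science}, 8(1:31):1--29, 2012.
arXiv:1203.5121.

\bibitem[Bar84]{Bar84}
H.~P. Barendregt.
\emph{The Lambda Calculus: Its Syntax and Semantics}.
North-Holland, revised edition, 1984.

\bibitem[BD89]{BD89}
L.~Bachmair and N.~Dershowitz.
Completion for rewriting modulo a congruence.
\emph{Theoretical Computer Science}, 67:173--201, 1989.

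\bibitem[Ber78]{Ber78}
G.~M. Bergman.
The diamond lemma for ring theory.
\emph{Advances in Mathematics}, 29(2):178--218, 1978.

\bibitem[BN98]{BN98}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem[HMSW19]{HMSW19}
N.~Hirokawa, A.~Middeldorp, C.~Sternagel, and S.~Winkler.
Abstract completion, formalized.
\emph{Logical Methods in Computer Science}, 15(3:19), 2019.
arXiv:1802.08437.

\bibitem[Hue80]{Hue80}
G.~Huet.
Confluent reductions: abstract properties and applications to term rewriting
systems.
\emph{Journal of the ACM}, 27(4):797--821, 1980.

\bibitem[JK86]{JK86}
J.-P. Jouannaud and H.~Kirchner.
Completion of a set of rules modulo a set of equations.
\emph{SIAM Journal on Computing}, 15(4):1155--1194, 1986.

\bibitem[JL12]{JL12}
J.-P. Jouannaud and J.~Li.
Church-Rosser properties of normal rewriting.
In \emph{CSL 2012}, volume 16 of \emph{LIPIcs}, pages 350--365, 2012.

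\bibitem[KB70]{KB70}
D.~E. Knuth and P.~B. Bendix.
Simple word problems in universal algebras.
In \emph{Computational Problems in Abstract Algebra}, pages 263--297.
Pergamon Press, 1970.

\bibitem[KMN88]{KMN88}
D.~Kapur, D.~R. Musser, and P.~Narendran.
Only prime superpositions need be considered in the Knuth-Bendix completion
procedure.
\emph{Journal of Symbolic Computation}, 6(1):19--36, 1988.

\bibitem[Luc24]{Luc24}
S.~Lucas.
Confluence of conditional rewriting modulo.
In \emph{CSL 2024}, \emph{LIPIcs}, pages 37:1--37:21, 2024.

\bibitem[Luc26]{Luc26}
S.~Lucas.
Confluence of conditional rewriting modulo.
\emph{Logical Methods in Computer Science}, 22(3:11), 2026.
arXiv:2504.01847.

\bibitem[New42]{New42}
M.~H.~A. Newman.
On theories with a combinatorial definition of ``equivalence''.
\emph{Annals of Mathematics}, 43(2):223--243, 1942.

\bibitem[NHM25]{NHM25}
J.~Niederhauser, N.~Hirokawa, and A.~Middeldorp.
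Left-linear completion with AC axioms.
\emph{Logical Methods in Computer Science}, 21(2:10), 2025.
arXiv:2405.17109.

\bibitem[PS81]{PS81}
G.~E. Peterson and M.~E. Stickel.
Complete sets of reductions for some equational theories.
\emph{Journal of the ACM}, 28(2):233--264, 1981.

\bibitem[vEK76]{vEK76}
M.~H. van Emden and R.~A. Kowalski.
The semantics of predicate logic as a programming language.
\emph{Journal of the ACM}, 23(4):733--742, 1976.

\end{thebibliography}

\end{document}
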